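\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ex}{\textup{ex}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\td}{\textup{td}}

\begin{document}

\title{\vspace{-1cm}On algebraic constructions of $r$-uniform hypergraphs with no short even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
An $n$-vertex $r$-uniform hypergraph with no Berge cycle of length $2,4,\dots,2k$ has
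$O(n^{1+1/k})$ edges.  Lazebnik and Verstra\"{e}te attained this order for $r=3$ and $k=2$ using
finite fields, and no other case with $r\geq 3$ and $k \geq 2$ is known.  We prove that in every
other such case, a hypergraph defined over a finite field by polynomial equations of bounded
complexity falls short by a power of $n$.  This holds in every dimension and characteristic.  We also
prove Solymosi's conjecture on edge-disjoint 4-cycles for graphs defined in this way, and show that
such constructions cannot give dense 3-fold Sidon sets.  The main tool is an analogue, for finite fields, of the
invariance of domain theorem.
\end{abstract}


\section{Introduction}

Let $G$ be a multigraph.  A hypergraph is a \emph{Berge}-$G$ if its edges can be matched with those of
$G$ so that each edge of $G$ lies inside its partner.  A hypergraph is \emph{$\mathcal{G}$-free} if it contains no
Berge-$G$ with $G \in \mathcal{G}$, and $\ex_r(n,\mathcal{G})$ is the largest number of edges in such an
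$r$-uniform hypergraph on $n$ vertices.  We write $C_2$ for a pair of parallel edges, so the $C_2$-free
hypergraphs are the \emph{linear} ones.

Choosing one pair from each edge and applying the theorem of Bondy and Simonovits \cite{bs} gives
\begin{equation}\label{moore}
\ex_r(n,\{C_2,C_4,\dots,C_{2k}\}) = O(n^{1+1/k}).
\end{equation}
For graphs, generalized polygons show that (\ref{moore}) is sharp when $k \in \{2,3,5\}$.  For
$r \geq 3$ and $k \geq 2$ it is known to be sharp in just one case.  Lazebnik and Verstra\"{e}te \cite{lv}
used the polarity graph of a projective plane to prove
\[
\ex_3(n,\{C_2,C_3,C_4\}) = \frac{1}{6}n^{3/2} + o(n^{3/2}).
\]
Whether the order $n^{3/2}$ can be reached for $r \geq 4$ has been open since then, even when triangles are
allowed \cite{t}.  Timmons and Verstra\"{e}te \cite{tv} record a lower bound of $n^{3/2-o(1)}$, which they
attribute to a construction of Ruzsa.  F\"{u}redi and \"{O}zkahya \cite{fo} pointed out the lack of matching
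lower bounds for longer cycles, and Parvatov \cite{par} has recent constructions of girth 6 and 8.
Conlon, Fox, Sudakov, and Zhao \cite{cfsz} proved that $\ex_r(n,\{C_2,C_3,C_4,C_5\}) = o(n^{3/2})$ for
$r \geq 3$, by a method that relies on the forbidden 5-cycle.

Sharp lower bounds in this area come from equations over finite fields, and it is natural to hope that the right
equations have simply not been found.  In this paper we prove that they do not exist.

Call a set $T \subseteq \F_q^m$ \emph{algebraic of complexity $C$} if it is a coordinate projection of the set of
common zeros over $\F_q$ of at most $C$ polynomials, in at most $C$ variables and of degree at most $C$.
The coefficients are arbitrary.  An $r$-uniform hypergraph whose vertices lie in $\F_q^N$ is \emph{algebraic of
complexity $C$} if its edges are the underlying sets of the $r$-tuples in such a set $T \subseteq (\F_q^N)^r$.
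Extra variables allow one to express inequations, unions, and conditions such as ``$a$ is a non-square''.  In fact,
every family defined by a fixed first-order formula of ring theory, with parameters, is algebraic of bounded
complexity \cite{cdm}.  The class includes the polarity hypergraphs of \cite{lv}, the hypergraphs of
\cite{t}, the norm graphs, and the classical generalized quadrangles and hexagons.  Our main result is the following theorem.

\begin{theorem}\label{main}
Let $r \geq 3$ and $k \geq 2$ with $(r,k) \neq (3,2)$.  For all $N$ and $C$ there is a constant $M$ with the following
property.  If $q$ is a prime power and $\HH$ is an $n$-vertex $r$-uniform $\{C_2,C_4,\dots,C_{2k}\}$-free hypergraph
in $\F_q^N$ that is algebraic of complexity $C$, then
\[
|E(\HH)| \leq M n^{1 + \frac{1}{k} - \frac{1}{kN}}.
\]
\end{theorem}

Thus for $r \geq 3$ and $k \geq 2$, algebraic hypergraphs of bounded complexity attain (\ref{moore}) if and only if
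$(r,k)=(3,2)$.  We want to make it clear that Theorem \ref{main} concerns algebraic hypergraphs only.  The order of
magnitude of $\ex_4(n,\{C_2,C_4\})$ itself remains open.

The same method applies to two related problems.  Solymosi conjectured that if $\ex_2(n,H) = O(n^{\alpha})$ with
$\alpha > 1$, then a graph in which each edge lies in exactly one copy of $H$ has $o(n^{\alpha})$ edges.  This was
disproved for certain $H$ in \cite{tv}, but it is open for $H=C_4$.  We confirm that case for algebraic graphs.

\begin{theorem}\label{soly}
For all $N$ and $C$ there is a constant $M$ such that the following holds.  Let $G$ be an $n$-vertex graph in $\F_q^N$
that is algebraic of complexity $C$.  If no edge of $G$ lies in two 4-cycles, then $G$ has at most
$M n^{\frac{3}{2} - \frac{1}{2N}}$ 4-cycles.
\end{theorem}

A subset $S$ of an abelian group $\Gamma$ of order coprime to $h!$ is an \emph{$h$-fold Sidon set} if it has only trivial
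solutions to every equation $c_1x_1+\dots+c_4x_4=0$ with $|c_i| \leq h$ and $c_1+\dots+c_4=0$.  A solution is trivial if
the variables can be split into classes, each having a common value and coefficient sum zero.  Lazebnik and
Verstra\"{e}te \cite{lv} constructed 2-fold Sidon sets of size $\Omega(|\Gamma|^{1/2})$ in cyclic groups and conjectured that
such sets exist for every $h$.  For $h \geq 3$ no such construction is known in any family of abelian groups \cite{tv}.

\begin{corollary}\label{sidon}
For every $C$ there are $M$ and $\varepsilon>0$ such that the following holds.  Let $\Gamma \subseteq \F_q^N$ be an abelian
group and let $S \subseteq \Gamma$ be a 3-fold Sidon set.  If $\Gamma$, the graph of its addition, and $S$ are algebraic of
complexity $C$, then $|S| \leq M |\Gamma|^{1/2-\varepsilon}$.
\end{corollary}

Timmons \cite{t} reached the order $n^{3/2}$ for all $r$ by forbidding $K_{2,2r-3}$ in place of $C_4$.  His hypergraphs have
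$rq^2$ vertices, and he raised the problem of removing the dependence of the forbidden graph on $r$.  Our last theorem
finds the exact limit of algebraic constructions on $O(q^2)$ vertices.

\begin{theorem}\label{k2t}
Let $r \geq 4$.
\begin{enumerate}[(i)]
\item For all $N$ and $C$ there is an $M$ such that every $r$-uniform $\{C_2,C_3,K_{2,r-2}\}$-free hypergraph in $\F_q^N$ that
is algebraic of complexity $C$ and has at most $Cq^2$ vertices has at most $Mq^2$ edges.
\item If $p>2r$ is a prime and $q$ is a power of $p$, then there is an $r$-uniform $\{C_2,C_3,K_{2,r-1}\}$-free hypergraph with
$rq^2$ vertices and $q^3/p$ edges that is algebraic of complexity bounded in terms of $p$.  In particular,
$\ex_r(n,\{C_2,C_3,K_{2,r-1}\}) = \Theta(n^{3/2})$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{main} is topological.  Suppose that the vertices and edges formed manifolds, and let
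$\{u_1,u_2,u_3,u_4\}$ be an edge.  Consider the walks of length two close to $u_1u_3u_2$.  If there is no 4-cycle, then such a
walk is determined by its ends.  At the critical density, the walks and the pairs of ends form spaces of the same dimension.
By Brouwer's invariance of domain, every pair close to $(u_1,u_2)$ is then joined by one of these walks.  The same is true of
the walks close to $u_1u_4u_2$, and two such walks form a 4-cycle.  Our task is to make sense of this over finite fields, where
closeness will be measured by valuations.

The closest earlier result that we know is that of Blagojevi\'{c}, Bukh, and Karasev \cite{bbk}, who used topology to rule out
a class of $K_{s,t}$-free constructions given by real hypersurfaces.  We use three standard ideas.  The passage from finite
fields to their ultraproduct goes back to Ax \cite{ax}.  The averaging in Lemma \ref{average} comes from the theory of exceptional
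covers (see \cite{gtz}).  The path of valuations in Theorem \ref{domain} is the usual path between two points of a Berkovich
disc \cite{berk}.

In the next section we prove all of the upper bounds.  Section \ref{lower} contains the construction for Theorem \ref{k2t}(ii).


\section{Upper bounds}

\subsection{Algebraic Lemmas}

Let $A$ be an algebraically closed field with an automorphism $\sigma$.  An \emph{extension} of $A$ is an algebraically closed
field $L \supseteq A$ with an automorphism that extends $\sigma$, and which we also call $\sigma$.  A tuple is \emph{fixed} if
$\sigma$ fixes each of its coordinates.  The fixed tuples will play the role of points over $\F_q$.

A \emph{valued extension} of $A$ is an extension $L$ together with a valuation ring $\OO$ of $L$ such that $A \subseteq \OO$ and
$\sigma \OO = \OO$.  Write $\mm$ for the maximal ideal of $\OO$.  A tuple is \emph{small} if its coordinates lie in $\mm$.  We
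write $a' \approx a$, and say that $a'$ is \emph{near} $a$, if $a'-a$ is small.  Distinct tuples over $A$ are never near each
other.  The \emph{locus} $\loc_A(a)$ is the zero set of all polynomials over $A$ that vanish at $a$.  Its dimension is
$\td_A(a)$, the transcendence degree of $A(a)$ over $A$.

We use the following facts about valuation rings (see \cite{ep}).
\begin{enumerate}[(V1)]
\item A valuation ring $R$ of a field $F$ extends to the algebraic closure $\overline{F}$, and any two extensions are conjugate
under $\textup{Aut}(\overline{F}/F)$.  Hence an automorphism of $F$ that preserves $R$ extends to an automorphism of $\overline{F}$ that
preserves any given extension of $R$.  The residue field of an extension is the algebraic closure of the residue field of $R$.
\item If $R' \subseteq R$ are valuation rings of $F$ and $\OO'$ extends $R'$ to $\overline{F}$, then $\OO = \OO'R$ is a valuation ring
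that extends $R$, and its maximal ideal is contained in that of $\OO'$.  (Both $R$ and $\OO$ are obtained by inverting the same
subset of $R'$.)
\end{enumerate}

For a tuple $y$ of indeterminates, $A\langle y \rangle$ denotes any valued extension obtained as follows.  Give $A(y)$ the
automorphism that extends $\sigma$ and fixes $y$, and the valuation that measures the order of vanishing at $y=0$.  Then pass to the
algebraic closure using (V1).  The value group is $\mathbb{Q}$, and $\sigma$ preserves values.

The first lemma is a substitute for the implicit function theorem.  It needs no separability assumption.

\begin{lemma}\label{lift}
Let $L$ be a valued extension of $A$, and let $a,b$ be fixed tuples in a subfield $B$ with $A \subseteq B \subseteq \OO$.  Choose
coordinates $\tau$ of $b$ that form a transcendence basis of $A(a,b)$ over $A(a)$.  Let $a' \approx a$ and $\tau' \approx \tau$ be
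fixed, with $a' \in \loc_A(a)$.  Then there is a unique $b' \approx b$ with $(a',b') \in \loc_A(a,b)$ that has $\tau'$ in place of
$\tau$.  This tuple is fixed, and $\loc_A(a',b') = \loc_A(a,b)$.
\end{lemma}
\begin{proof}
Since $\tau$ is algebraically independent over $A(a)$, we have $(a',\tau') \in \loc_A(a,\tau)$.  If $P$ is a polynomial over $A$ and
$P(a',\tau') \in \mm$, then $P(a,\tau) \in \mm \cap B = \{0\}$ and so $P(a',\tau')=0$.  Thus the field $A(a',\tau')$ lies in $\OO$, and
reduction modulo $\mm$ maps it isomorphically onto the image of $A(a,\tau)$.  As $\OO$ is integrally closed, it also contains the algebraic
closure $A'$ of $A(a',\tau')$.  The reduction of $A'$ is algebraically closed, so it contains the reduction of $b$.  Therefore there is exactly one
tuple $b'$ over $A'$ with $b' \approx b$, and $(a',b')$ has the same locus as $(a,b)$.

Any tuple with the required properties is algebraic over $A(a',\tau')$, so it equals $b'$.  The locus of the fixed tuple $(a,b)$ is stable under
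$\sigma$.  Hence $\sigma b'$ has the required properties, and $\sigma b' = b'$.
\end{proof}

\begin{lemma}\label{move}
Let $L$ be an extension of $A$, and let $a,b$ be fixed tuples in $L$ with $b$ not algebraic over $A(a)$.  If $t$ is one indeterminate, then
$L\langle t \rangle$ contains a fixed tuple $b' \approx b$, not lying in $L$, with $\loc_A(a,b') = \loc_A(a,b)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lift} with $B=L$, $a'=a$, and $\tau' = \tau + (t,0,\dots,0)$.
\end{proof}

The valuation ring of $L\langle t \rangle$ is $L + \mm$.  If $L$ is itself a valued extension of $A$, with ring $\OO_L$, then the
\emph{composite} ring $\OO_L + \mm$ makes $L\langle t \rangle$ a valued extension of $A$.  We still have $b' \approx b$ for this ring.

For the next lemma, let $Z$ be the locus over $A$ of a fixed tuple.  Let $\phi$ be a projection onto $m = \dim Z$ of the coordinates, and assume that
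$\phi(Z)$ is Zariski dense.  Let $y=(y_1,\dots,y_m)$ be fixed indeterminates and put $F=A(y)$.  The set $\Sigma$ of points
$z \in Z(\overline{F})$ with $\phi(z)=y$ is finite, and each of them has locus $Z$.  Let $R \supseteq A$ be a $\sigma$-invariant valuation ring of
$F$, and let $\OO$ extend $R$ to $\overline{F}$.  Write $\Sigma_{\OO}$ for the set of small points of $\Sigma$, and $G_{\OO}$ for the set of
automorphisms of $\overline{F}$ that extend $\sigma$ and preserve $\OO$.  Each member of $G_{\OO}$ permutes $\Sigma_{\OO}$.

\begin{lemma}\label{average}
The average number of fixed points of the permutations of $\Sigma_{\OO}$ induced by $G_{\OO}$ is an integer $\chi(R)$ that does not depend on the choice of
$\OO$.
\end{lemma}
\begin{proof}
By (V1) there is some $g \in G_{\OO}$.  Then $G_{\OO}=gD$, where $D$ is the stabilizer of $\OO$ in $\textup{Aut}(\overline{F}/F)$.  Since $g$ normalizes $D$, it
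permutes the $D$-orbits on $\Sigma_{\OO}$.  If an orbit $\Omega$ is stable under $g$, then each of its points is fixed by a proportion $1/|\Omega|$ of the
permutations induced by $gD$.  The points of the other orbits are never fixed.  So the average is the number of stable orbits.  It does not depend on $\OO$
because all extensions of $R$ are conjugate.
\end{proof}


\subsection{Invariance of domain}

The following theorem says that a locally injective map reaches a generic point close to the origin.

\begin{theorem}\label{domain}
Let $z$ be a small fixed tuple in $A\langle \zeta \rangle$, where $\zeta$ is a tuple of indeterminates, and let $Z = \loc_A(z)$.  Let $\phi$ be a projection onto
$m \leq \dim Z$ of the coordinates.  Assume the following.
\begin{enumerate}
\item[(I)] In every valued extension of $A$, two small fixed points of $Z$ that have the same locus over $A$ and the same image under $\phi$ are equal.
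\end{enumerate}
Then $\dim Z = m$, and every choice of $A\langle y_1,\dots,y_m \rangle$ contains a small fixed point $z' \in Z$ with $\phi(z')=y$.
\end{theorem}
\begin{proof}
By (I) and Lemma \ref{move}, used with the composite ring,
\begin{equation}\label{finite}
\mbox{every small fixed point $x$ of $Z$ is algebraic over $A(\phi(x))$.}
\end{equation}
Taking $x=z$ shows that $\dim Z = m$ and that $\phi(z)$ is algebraically independent over $A$.  We may assume $m \geq 1$, and we use the notation of
Lemma \ref{average}.  By (I), each $g \in G_{\OO}$ fixes at most one point of $\Sigma_{\OO}$.  Since the average is an integer,
\begin{equation}\label{allg}
\mbox{$\chi(R) \in \{0,1\}$, and every $g \in G_{\OO}$ fixes exactly $\chi(R)$ points of $\Sigma_{\OO}$.}
\end{equation}
We must prove that $\chi(R_0)=1$, where $R_0$ is the valuation ring of the order of vanishing at $y=0$.  All valuation rings of $F$ below contain $A$ and are
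$\sigma$-invariant.

\medskip
\noindent
\emph{Step 1.  If $R' \subseteq R$ and $y$ is small for $R$, then $\chi(R') = \chi(R)$.}

Let $\OO'$ extend $R'$, let $g \in G_{\OO'}$, and put $\OO = \OO'R$.  Then $g \in G_{\OO}$ and $\Sigma_{\OO} \subseteq \Sigma_{\OO'}$.  Suppose that $g$ fixes
$x \in \Sigma_{\OO'}$.  The residue field $\OO/\mm$, with the valuation ring $\OO'/\mm$ and the automorphism induced by $g$, is a valued extension of $A$.  The
reduction $\tilde{x}$ of $x$ is a small fixed point of $Z$ in this extension, and $\phi(\tilde{x})=0$.  By (\ref{finite}), $\tilde{x}$ has its coordinates in $A$.  As it is small, it is $0$,
and so $x \in \Sigma_{\OO}$.  Thus $g$ has the same fixed points in $\Sigma_{\OO}$ and in $\Sigma_{\OO'}$, and (\ref{allg}) gives the claim.

\medskip
\noindent
\emph{Step 2.  Suppose $R_j \to R$, meaning that each $a \in F$ satisfies $a \in R_j \Leftrightarrow a \in R$ for all large $j$.  Then $\chi(R_j) = \chi(R)$ for all
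large $j$.}

It is enough to find one such $j$ in any given subsequence.  Choose $\OO_j$ extending $R_j$ and $g_j \in G_{\OO_j}$.  Fix a nonprincipal ultrafilter on the
subsequence, and say that a statement holds for \emph{most} $j$ if it holds on a member of the ultrafilter.  Let $\OO$ consist of the elements that lie in
$\OO_j$ for most $j$.  This is a valuation ring of $\overline{F}$ that extends $R$.  For $a \in \overline{F}$, the elements $g_j(a)$ are all roots of one polynomial, so we
may define $g(a)$ to be the value taken for most $j$.  Then $g \in G_{\OO}$.  Since $\Sigma$ is finite, for most $j$ we have $\Sigma_{\OO_j} = \Sigma_{\OO}$ and
$g_j = g$ on $\Sigma$.  Now apply (\ref{allg}).

\medskip
\noindent
\emph{Step 3.  A path of valuations.}

Let $B = A(z)$, and let $v$ be the rational-valued valuation that $B$ inherits from $A\langle \zeta \rangle$.  Take new fixed indeterminates
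$t=(t_1,\dots,t_m)$ and embed $F$ in $B(t)$ by
\[
y = \phi(z) + t.
\]
For a real number $\rho > 0$, define valuations on $B(t)$ by giving their values on a polynomial $P = \sum b_{\alpha} t^{\alpha}$:
\begin{align*}
v_{\rho}(P) &= \min_{\alpha} \, \big( v(b_{\alpha}) + \rho |\alpha| \big), \\
v_{\rho\pm}(P) &= \min_{\alpha} \, \big( v(b_{\alpha}) + \rho |\alpha| \, , \, \pm |\alpha| \big), \\
v_{\infty}(P) &= \min_{\alpha} \, \big( |\alpha| \, , \, v(b_{\alpha}) \big).
\end{align*}
Here $\alpha$ ranges over the exponents with $b_{\alpha} \neq 0$, and pairs are ordered lexicographically.  These valuations are $\sigma$-invariant, and $y$ is small for each
of them.  Let $R_{\rho}$, $R_{\rho\pm}$, and $R_{\infty}$ be the corresponding valuation rings of $F$.

We have $R_{\rho\pm} \subseteq R_{\rho}$, so $\chi(R_{\rho\pm}) = \chi(R_{\rho})$ by Step 1.  Also $R_{\rho'} \to R_{\rho+}$ as $\rho'$ decreases to $\rho$,
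$R_{\rho'} \to R_{\rho-}$ as $\rho'$ increases to $\rho$, and $R_{\rho'} \to R_{\infty}$ as $\rho' \to \infty$.  By Step 2, the function $\rho \mapsto \chi(R_{\rho})$ is
locally constant on $(0,\infty)$.  Hence it is constant, and its value is $\chi(R_{\infty})$.

\medskip
\noindent
\emph{Step 4.  The two ends of the path.}

Extend the ring of $v_{\infty}$ to a valuation ring $\OO'$ of $\overline{B(t)}$, and extend $\sigma$ so that it preserves $\OO'$.  By (V2) there is an invariant ring
$\OO \supseteq \OO'$ that extends the ring of the order of vanishing at $t=0$.  It contains $B$, and $y \approx \phi(z)$ for $\OO$.  Lemma \ref{lift} with $a = \phi(z)$,
$a'=y$, and $b=z$ gives a fixed point $x \in \Sigma$ such that $x-z$ is small for $\OO$.  Both $x-z$ and $z$ are small for $\OO'$, so $x$ is too.  Therefore
$\chi(R_{\infty})=1$.

Finally, take $\rho$ less than the value of every coordinate of $\phi(z)$.  If the lowest terms of a nonzero polynomial $P \in A[y]$ have degree $j$, then
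$v_{\rho}(P(\phi(z)+t)) = \rho j$.  Thus $R_{\rho}=R_0$, and $\chi(R_0)=1$.
\end{proof}


\subsection{Passing to the limit}\label{limit}

Each of our upper bounds is proved by contradiction.  We will have prime powers $q_{\nu}$ and sets $T_{\nu} \subseteq (\F_{q_{\nu}}^N)^r$ that are algebraic of bounded complexity,
with $|T_{\nu}| \to \infty$.  Each member of $T_{\nu}$ is a tuple of $r$ distinct vertices of an $n_{\nu}$-vertex graph or hypergraph.  Note that $q_{\nu} \to \infty$.

Let $A_0$ be a nonprincipal ultraproduct of the fields $\overline{\F}_{q_{\nu}}$, and let $\sigma$ be the ultraproduct of the maps $x \mapsto x^{q_{\nu}}$.  The fixed field $K$ is the
ultraproduct of the fields $\F_{q_{\nu}}$.  The equations for the $T_{\nu}$ give a closed set $X$ defined over $K$ and a coordinate projection $f$ from $X$ to $r$-tuples of
$N$-dimensional vectors.  For an extension $L$ of $A_0$, let $T(L)$ be the image under $f$ of the set of fixed points of $X(L)$.

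We use the Lang--Weil estimates \cite{lw}.  A variety over $\F_q$ of dimension $m$ and bounded complexity has $O(q^m)$ points, and it has $q^m + O(q^{m-1/2})$ points
if it is absolutely irreducible.  It follows that the $K$-points of an absolutely irreducible variety over $K$ are Zariski dense.

\begin{lemma}\label{transfer}
If a finite system of polynomial equations and inequations over $K$ has a fixed solution in an extension of $A_0$, then it has a solution in $K$.
\end{lemma}
\begin{proof}
The locus of the solution over $A_0$ is irreducible and stable under $\sigma$.  Its ideal has a unique reduced Gr\"{o}bner basis, which is therefore defined over $K$.  So the $K$-points are dense in
the locus, and one of them satisfies the inequations.
\end{proof}

By Lemma \ref{transfer} and {\L}o\'{s}'s theorem, the members of $T(L)$ have $r$ distinct entries.  For the same reason, any fixed Berge subgraph that is absent from all of the finite hypergraphs is absent from
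the hypergraph $\HH(L)$ defined by $T(L)$.

The irreducible components of the Zariski closure of $X(K)$ have dense sets of $K$-points, so they are defined over $K$.  Let $X_0$ be a component for which the closure $\EE$ of $f(X_0)$ has the
largest dimension.  Write $e(i)$ for the $i$-th vertex of $e \in \EE$.  Let $s_i$ be the dimension of the closure of $\{e(i) : e \in \EE\}$, and put
\[
s = \max_i s_i \leq N \quad \mbox{and} \quad d_i = \dim \EE - s_i.
\]
On a set of indices $\nu$ that belongs to the ultrafilter, the Lang--Weil estimates give
\begin{equation}\label{counts}
|T_{\nu}| = O(q_{\nu}^{\dim \EE}) \quad \mbox{and} \quad n_{\nu} = \Omega(q_{\nu}^{s}).
\end{equation}
For the second estimate, note that a dense open subset of $X_0$ has $\Omega(q^{\dim X_0})$ points and meets each fiber of $x \mapsto f(x)(i)$ in $O(q^{\dim X_0 - s_i})$ of them.
Since $|T_{\nu}| \to \infty$, we have $\dim \EE \geq 1$ and $s \geq 1$.

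Suppose now that $|T_{\nu}|/n_{\nu}^{1+1/k-1/(kN)} \to \infty$.  Then (\ref{counts}) gives $k \dim \EE > (k+1)s - s/N \geq (k+1)s-1$.  As the dimensions are integers,
\begin{equation}\label{critical}
\dim \EE \geq s + d, \quad \mbox{where} \quad d = s/k.
\end{equation}

A \emph{good edge} over $L$ is a tuple $f(x) \in T(L)$, where $x$ is fixed and $\loc_{A_0}(x)=X_0$.  Good edges exist, as we see by letting $\sigma$ act on the function field of $X_0$ through
its coefficients.  We will use the next two observations without further comment.  Let $\epsilon$ be a good edge over an extension $A$ of $A_0$, and let $L$ be a valued extension of $A$.
\begin{itemize}
\item Every fixed point $e \in \EE(L)$ near $\epsilon$ is a good edge.  Indeed, if $\epsilon=f(x)$, apply Lemma \ref{lift} over $A_0$ with $a = \epsilon$, $a'=e$, $b=x$, and $\tau'=\tau$.
\item If $e$ and $e'$ are near $\epsilon$ and $e(i)=e'(j)$, then $i=j$.  In particular, if $e$ and $e'$ are equal as sets, then they are equal as tuples.
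\end{itemize}

Let $i_0,\dots,i_{\ell}$ be indices with $i_{j-1} \neq i_j$.  A \emph{walk} of type $(i_0,\dots,i_{\ell})$ is a sequence $W=(e_1,\dots,e_{\ell})$ of good edges such that $e_j(i_j)=e_{j+1}(i_j)$ for
$0<j<\ell$.  Its vertices are $u_0=e_1(i_0)$ and $u_j = e_j(i_j)$ for $j \geq 1$, and its \emph{ends} are $u_0$ and $u_{\ell}$.  Consecutive edges may be equal.  A \emph{path} is a walk whose
vertices are distinct and whose edges are distinct as sets.  Over any extension $A$ of $A_0$,
\begin{equation}\label{walkdim}
\td_A(W) \leq \dim \EE + d_{i_1} + \dots + d_{i_{\ell-1}}.
\end{equation}
When we speak of a walk near $W$, we mean one of the same type.  A walk $W^0$ over $A$ is \emph{rigid} if, in every valued extension of $A$, two walks near $W^0$ with the same ends and the same
locus over $A$ are equal.

Let $W^0=(e_1^0,\dots,e_{\ell}^0)$ be a walk over $A$.  We can deform it so that equality holds in (\ref{walkdim}).  Choose a transcendence basis among the coordinates of $e_1^0$ over $A_0$, and for each
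$j$ one among the coordinates of $e_{j+1}^0$ over $A_0(u_j^0)$.  Add a new indeterminate to each of the chosen coordinates, and let $\zeta$ be the tuple of these indeterminates.  Applying
Lemma \ref{lift} over $A_0$ to one edge after another gives a walk $W \approx W^0$ over $A\langle \zeta \rangle$ with $\td_A(W) = |\zeta|$.  We call $W$ the \emph{generic deformation} of $W^0$.

Choose also a transcendence basis over $A_0$ among the coordinates of each of the two ends of $W^0$.  Let $\phi$ be the projection onto these $s_{i_0}+s_{i_{\ell}}$ coordinates.  By the uniqueness in
Lemma \ref{lift}, if $W$ is any walk near $W^0$, then $\phi(W-W^0)$ determines the ends of $W$, and the ends are algebraic over $A(\phi(W-W^0))$.

\begin{lemma}\label{open}
Assume (\ref{critical}), and let $W^0$ be a rigid walk of length $k$ over $A$.  Then $\dim \EE = s+d$ and $d_{i_j}=d$ for $0<j<k$.  Moreover, there are a valued extension $L$ of $A$ and vertices
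$u,\tilde{u}$ over $L$, depending only on $A$ and the ends of $W^0$, such that $\td_A(u,\tilde{u})=2s$ and some walk over $L$ near $W^0$ has ends $u$ and $\tilde{u}$.
\end{lemma}
\begin{proof}
Let $W$ be the generic deformation of $W^0$, and put $Z = \loc_A(W-W^0)$ and $m = s_{i_0}+s_{i_k}$.  By (\ref{critical}), every $d_i$ is at least $d$, so
\[
\dim Z = \dim \EE + d_{i_1} + \dots + d_{i_{k-1}} \geq s + kd = 2s \geq m.
\]
If $z$ is a small fixed point of $Z$, then $W^0+z$ is a walk near $W^0$.  Rigidity therefore gives condition (I).  By Theorem \ref{domain}, equality holds throughout the last display, and over
$L=A\langle y \rangle$ there is a walk $W' \approx W^0$ with $\phi(W'-W^0)=y$.  We may use the same $L$ and the same transcendence bases for all walks that have the ends of $W^0$.  The ends of $W'$ are then determined by $y$, and they
have transcendence degree $m=2s$ over $A$.
\end{proof}


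\subsection{The upper bound of Theorem \ref{main}}

Suppose that Theorem \ref{main} fails for some $r,k,N$, and $C$.  Then we are in the situation of Section \ref{limit}, the inequality (\ref{critical}) holds, and every $\HH(L)$ is
$\{C_2,C_4,\dots,C_{2k}\}$-free.

\begin{lemma}\label{rigid}
Let $W^0$ be a walk over $A$ of length at most $k$ with distinct vertices.  Assume that its edges are distinct as sets, except that $e_h^0=e_{h+1}^0$ may hold for one $h$.  Then $W^0$ is rigid.
Furthermore, every path of length at most $k$ is algebraic over the field generated by $A_0$ and its ends.
\end{lemma}
\begin{proof}
Let $W$ and $W'$ be walks near $W^0$ with the same ends.  If there is a repeated edge in $W^0$, assume that either both or neither of $e_h=e_{h+1}$ and $e_h'=e_{h+1}'$ hold.  This is the case when $W$ and $W'$ have the same locus.
We show that $W=W'$.  If both equalities hold, we delete the $h$-th vertex and the repeated edge from all three walks.  So we may assume that $W$ and $W'$ are paths.

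If $u_j=u_j'$ for all $j$, then $W=W'$ by linearity.  Otherwise there are indices $a$ and $b \geq a+2$ such that $u_a=u_a'$, $u_b=u_b'$, and $u_j \neq u_j'$ for $a<j<b$.  Vertices with different indices are near
different vertices of $W^0$, so they are distinct.  For $a<j\leq b$ we have $e_j \neq e_j'$, since these edges differ in a vertex.  If $e_j=e_{j'}'$ for distinct $j,j' \in \{a+1,\dots,b\}$, then
$\{j,j'\}=\{h,h+1\}$.  Comparing the entries in position $i_h$ gives $u_h=u_h'$, which is impossible as $a<h<b$.  The two segments from $u_a$ to $u_b$ thus form a Berge cycle of even length $2(b-a) \leq 2k$, a contradiction.

If a path over $L$ were not algebraic over $A_0$ and its ends, then Lemma \ref{move} would give a different walk near it, over $L\langle t \rangle$, with the same ends.  This contradicts what we have just proved, with $A=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
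We first build a path $(\epsilon_1,\dots,\epsilon_{k-1})$ of type $(1,2,1,2,\dots)$, with vertices $b_0,\dots,b_{k-1}$.  Let $\epsilon_1$ be any good edge.  Suppose that $\epsilon_1,\dots,\epsilon_j$ have been defined over $L$.
Every $d_i$ is positive, so Lemma \ref{move} gives a good edge $\epsilon_{j+1} \neq \epsilon_j$ over $L\langle t \rangle$ that is near $\epsilon_j$ and contains $b_j$.  No other vertex of $\epsilon_{j+1}$ is defined over $L$.  Such a vertex would
equal the corresponding vertex of $\epsilon_j$, contrary to linearity.  Let $A$ be an extension of $A_0$ over which the whole path is defined.

Put $c=\epsilon_1(3)$.  If $k \geq 3$, put $c'=\epsilon_{k-1}(3)$.  If $k=2$, then $r \geq 4$ and we put $c'=\epsilon_1(4)$.  The vertices $c,c',b_0,\dots,b_{k-1}$ are distinct.  (This is where we use $(r,k) \neq (3,2)$.)
Consider the two walks of length $k$
\[
\begin{array}{ll}
(\epsilon_1,\epsilon_1,\epsilon_2,\dots,\epsilon_{k-1}) & \mbox{with vertices } b_0,c,b_1,\dots,b_{k-1}, \\[1mm]
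(\epsilon_1,\dots,\epsilon_{k-2},\epsilon_{k-1},\epsilon_{k-1}) & \mbox{with vertices } b_0,\dots,b_{k-2},c',b_{k-1}.
\end{array}
\]
They have the same ends, and both are rigid by Lemma \ref{rigid}.  Lemma \ref{open} gives walks $W=(e_1,\dots,e_k)$ and $W'=(e_1',\dots,e_k')$ near these two, over the same $L$, with the same ends $u$ and $\tilde{u}$, where
$\td_A(u,\tilde{u})=2s=s+kd$.  Write $u_j$ and $u_j'$ for their vertices.  We will show that $W$ and $W'$ form a Berge cycle of length $2k$.

By (\ref{walkdim}) and Lemma \ref{open}, a walk of length $\ell$ whose inner types are among those of $W$ and $W'$ has transcendence degree at most $s+\ell d$ over $A$.  So no such walk with $\ell<k$ joins $u$ to $\tilde{u}$.

Two vertices of $W$ and $W'$ can coincide only if they are near the same vertex over $A$.  Apart from the ends, the only possibilities are $u_{j+1}=u_j'$ with $1 \leq j \leq k-2$.  In that case
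$(e_1',\dots,e_j',e_{j+2},\dots,e_k)$ is a shorter walk from $u$ to $\tilde{u}$, which is impossible.

Two edges can coincide only if they are near the same $\epsilon_j$.  Each of the equalities $e_1=e_2$, $e_{k-1}'=e_k'$, and $e_{j+1}=e_j'$ gives a shorter walk from $u$ to $\tilde{u}$, and so does $e_1=e_2'$ when $k=2$.
The remaining possibilities are $e_1=e_1'$ and $e_k=e_k'$.

Suppose that $e_1=e_1'$.  Then $(e_1',\dots,e_k')$ may be regarded as a path that starts at $u_1$ instead of $u$.  By Lemma \ref{rigid}, this path is algebraic over $A(u_1,\tilde{u})$, and hence so is the vertex $u$ of $e_1'$.
But $(e_2,\dots,e_k)$ joins $u_1$ to $\tilde{u}$, so
\[
2s = \td_A(u,\tilde{u}) \leq \td_A(u_1,\tilde{u}) \leq s+(k-1)d < 2s.
\]
The case $e_k=e_k'$ is symmetric.  We conclude that $\HH(L)$ contains a Berge-$C_{2k}$, which is the required contradiction.
\end{proof}


\subsection{The upper bounds of Theorem \ref{soly} and Corollary \ref{sidon}}

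\begin{proof}[Proof of Theorem \ref{soly}]
Suppose that the graphs $G_{\nu}$ form a sequence of counterexamples.  Let $T_{\nu}$ be the set of 4-tuples that list the vertices of a 4-cycle of $G_{\nu}$ in cyclic order.  These sets are algebraic of bounded complexity, so
Section \ref{limit} applies with $r=4$, and (\ref{critical}) holds with $k=2$.  The equations for the $G_{\nu}$ define a graph $G(L)$ for each extension $L$.  By Lemma \ref{transfer}, the members of $T(L)$ are 4-cycles of $G(L)$, and no
edge of $G(L)$ lies in two 4-cycles.

Let $\epsilon$ be a good edge over $A$.  We claim that the walk $(\epsilon,\epsilon)$ of type $(1,2,3)$ is rigid.  Let $(e_1,e_2)$ and $(e_1',e_2')$ be walks near it, with vertices $u_0,u_1,u_2$ and $u_0,u_1',u_2$.  If $u_1 \neq u_1'$, then
$u_0u_1u_2u_1'$ is a 4-cycle that shares the edge $u_0u_1$ with the 4-cycle $e_1$.  So $u_1'$ is a vertex of $e_1$.  This is impossible, since $u_1$ is the only vertex of $e_1$ near $\epsilon(2)$.  Therefore $u_1=u_1'$.  The 4-cycles $e_j$ and $e_j'$ now
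share an edge, so they are equal for $j=1,2$.  In the same way, the walk $(\epsilon,\epsilon)$ of type $(1,4,3)$ is rigid.

By Lemma \ref{open} we have $\dim \EE = 3s/2$, and there are walks $(e_1,e_2)$ and $(e_1',e_2')$ of these two types with the same ends $u$ and $\tilde{u}$, where $\td_A(u,\tilde{u})=2s$.  Their middle vertices $u_1 \approx \epsilon(2)$ and
$u_1' \approx \epsilon(4)$ are distinct, so $u\,u_1\,\tilde{u}\,u_1'$ is a 4-cycle.  It shares an edge with $e_1$, and hence $u$ and $\tilde{u}$ are both vertices of $e_1$.  This gives $2s \leq \dim \EE$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sidon}]
Let $V_1,\dots,V_4$ be disjoint copies of $\Gamma$.  We place them in $\F_q^{N+2}$ by appending a label from $\{0,1\}^2$.  For each $x \in \Gamma$ and $a \in S$, add the 4-cycle whose vertices in $V_1,V_2,V_3,V_4$ are
\[
x, \quad x+2a, \quad x+a, \quad x+3a.
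\]
The steps around this cycle are $2a,-a,2a,-3a$.  As $|\Gamma|$ is coprime to $6$, these $|\Gamma||S|$ cycles are edge-disjoint.  The resulting graph is algebraic of bounded complexity, and we claim that it has no other 4-cycles.

A 4-cycle that meets all four parts gives a solution of $2a_1-a_2+2a_3-3a_4=0$ in $S$.  No nonempty proper subset of the coefficients has sum zero, so $a_1=a_2=a_3=a_4$ and the cycle is one of ours.  Any other 4-cycle has two opposite vertices
in the same part.  It gives an equation $c(a_1-a_2)=c'(a_3-a_4)$ with $a_1 \neq a_2$ and $|c|,|c'| \in \{1,2,3\}$.  If the other two vertices lie in different parts, then $|c| \neq |c'|$.  If they lie in the same part, then $c=c'$ and
$a_1 \neq a_3$.  In both cases the solution is nontrivial, a contradiction.

Theorem \ref{soly} now gives $|\Gamma||S| = O(|\Gamma|^{3/2-1/(2N+4)})$, and $N \leq C$.
\end{proof}


\subsection{The upper bound of Theorem \ref{k2t}}

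\begin{proof}[Proof of Theorem \ref{k2t}(i)]
If the statement fails, then Section \ref{limit} applies and every $\HH(L)$ is $\{C_2,C_3,K_{2,r-2}\}$-free.  By (\ref{counts}), $s \leq 2$ and $\dim \EE \geq 3$.  Let $\epsilon$ be a good edge over $A$.  For $3 \leq i \leq r$, let $W_i^0$ be the walk
$(\epsilon,\epsilon)$ of type $(1,i,2)$.  In a $\{C_2,C_3\}$-free hypergraph, two different paths of length two with the same ends have different middle vertices and no common edge.  Therefore,
\begin{equation}\label{few}
\mbox{at most $r-3$ of the paths near $W_3^0,\dots,W_r^0$ have any given pair of ends.}
\end{equation}

Let $e$ be the generic deformation of the single edge $\epsilon$.  It is defined over $L=A\langle \zeta \rangle$, whose valuation ring we call $\OO_L$.  For each $i$, Lemma \ref{move} gives a good edge $e^{(i)}$ over $L\langle t \rangle$, not defined over $L$,
with $e^{(i)} \approx e$ and $e^{(i)}(i)=e(i)$.  For the composite ring, $W_i=(e,e^{(i)})$ is a path near $W_i^0$.  It is algebraic over $A$ and its ends, since otherwise repeated use of Lemma \ref{move} would contradict (\ref{few}).  Thus
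\[
4 \leq \dim \EE + 1 \leq \td_A(W_i) \leq s_1+s_2 \leq 4.
\]
So $\dim \EE=3$, the locus $Z_i$ of $W_i-W_i^0$ over $A$ has dimension 4, and the four coordinates of $y^{(i)} = \phi(W_i-W_i^0)$ are algebraically independent over $A$.  Identifying $y^{(i)}$ with $y$, the composite ring restricts to a valuation ring of
$A(y)$.  We claim that this ring $R$ does not depend on $i$.

Modulo the maximal ideal of $L\langle t \rangle$, the tuple $y^{(i)}$ reduces to $\bar{y} = \phi((e,e)-(\epsilon,\epsilon))$, which does not depend on $i$.  By linearity and Lemma \ref{move}, $e$ is algebraic over $A(e(1),e(2))$.  Hence $\td_A(\bar{y})=3$, and
$\loc_A(\bar{y})$ is a hypersurface.  The local ring of this hypersurface in $A(y)$ is a discrete valuation ring.  It is dominated by the restriction of the ring of $L\langle t \rangle$, so it equals that restriction.  It follows that
\[
R = \{ P/Q : P,Q \in A[y], ~ Q(\bar{y}) \neq 0, ~ P(\bar{y})/Q(\bar{y}) \in \OO_L \},
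\]
which proves the claim.

Let $\chi_i(R)$ be the integer of Lemma \ref{average} for $Z_i$.  The small fixed point $W_i-W_i^0$ shows that $\chi_i(R)$ is positive, so $\chi_i(R) \geq 1$.  Fix an extension $\OO$ of $R$ to $\overline{A(y)}$.  Summing over $i$, we find an automorphism
$g \in G_{\OO}$ that fixes at least $r-2$ small points above $y$ in the disjoint union of $Z_3,\dots,Z_r$.  With $g$ as its automorphism, $\overline{A(y)}$ is a valued extension of $A$.  Each of the fixed points has the same locus as some $W_i-W_i^0$, so it gives a
path near $W_i^0$.  All of these paths have the same ends, which contradicts (\ref{few}).
\end{proof}


\section{The lower bound}\label{lower}

We modify the construction of \cite{t}, which in turn builds on \cite{aksv} and \cite{tv}.  The changes are that the two coordinates get different multipliers, and that the parameter has a prescribed trace.

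\medskip

\begin{proof}[Proof of Theorem \ref{k2t}(ii)]
Let $\textup{Tr} : \F_q \to \F_p$ be the trace and let $S=\{a \in \F_q : \textup{Tr}(a)=1\}$.  This set has $q/p$ elements, and it is a translate of the image of $b \mapsto b^p-b$.  For $1 \leq i \leq r$, put
$V_i = \F_q \times \F_q \times \{i\}$.  Let $\HH$ have the edges
\[
\{ (x+ia, \, y+i^2a^2, \, i) : 1 \leq i \leq r \}, \qquad x,y \in \F_q, ~ a \in S.
\]
Any two vertices of an edge determine $a$, and then $x$ and $y$.  So $\HH$ is linear and has $q^3/p$ edges.

Let $u \in V_i$ and $u' \in V_j$ be distinct vertices, and let $(\xi,\eta)$ be the difference $u'-u$ in the first two coordinates.  A walk from $u$ to $u'$ through a vertex of $V_h$, where $h \notin \{i,j\}$, corresponds to a pair $a,b \in S$ with
\begin{equation}\label{sys}
(h-i)a+(j-h)b = \xi, \qquad (h^2-i^2)a^2+(j^2-h^2)b^2 = \eta.
\end{equation}

First assume that $i \neq j$.  If $(a,b)$ and $(a',b')$ are different solutions of (\ref{sys}), then $(h-i)(a-a')=(h-j)(b-b') \neq 0$.  Subtracting the quadratic equations and dividing by this element gives
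\[
(h+i)(a+a')=(h+j)(b+b').
\]
Taking traces gives $2(h+i)=2(h+j)$ in $\F_p$, which is false.  So there is at most one walk through each $V_h$, and $u$ and $u'$ have at most $r-2$ common neighbors.  If $u$ and $u'$ lie in an edge, then that edge supplies all of these walks.  Hence $\HH$ is
$C_3$-free.

Now assume that $i=j$.  Then $a \neq b$, and (\ref{sys}) gives $\eta/\xi=(h+i)(a+b)$.  The trace of this element is $2(h+i)$, which determines $h$.  Since $0<h+i<p$, we can then recover $a+b$ and $a-b$.  So $u$ and $u'$ have at most one common neighbor.

We conclude that $\HH$ is $\{C_2,C_3,K_{2,r-1}\}$-free.  Fixing $p$ and taking $q$ as large as possible subject to $rq^2 \leq n$ gives $\Omega(n^{3/2})$ edges on $n$ vertices.  The matching upper bound is in \cite{t}.
\end{proof}


\section{Concluding Remarks}

Our upper bounds say nothing about constructions whose complexity is unbounded.  These include constructions that restrict a parameter to an interval of $\F_p$ or to a Behrend set.  Still, Theorem \ref{main} suggests that the answer to the following
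question is yes.

\begin{question}
Is $\ex_r(n,\{C_2,C_4,\dots,C_{2k}\}) = o(n^{1+1/k})$ for all $r \geq 3$ and $k \geq 2$ with $(r,k) \neq (3,2)$?
\end{question}

We do not know if the bound $Cq^2$ on the number of vertices in Theorem \ref{k2t}(i) can be dropped, with the conclusion replaced by $o(n^{3/2})$ edges.  The difficulty is that Theorem \ref{domain} fails for maps that are two-to-one.  If $\omega$ is a non-square, then each of the maps
\[
(x,y) \mapsto (x^2-\omega y^2) \cdot (1,\lambda+x)
\]
is at most two-to-one on fixed points.  For different constants $\lambda$, the images of the small fixed points meet only at the origin.  If maps like these can be realized by the walks of a hypergraph, they might lead to dense linear $K_{2,t}$-free hypergraphs with $t$
independent of $r$.


\end{document}
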